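# Anomalous radiative decays of axial-vector mesons to all orders in momenta and in the axial-vector–pseudoscalar mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The amplitudes of $f_1(1285)\to\gamma\pi^+\pi^-$ and $a_1(1260)\to\gamma\pi^+\pi^-$ are derived in the Nambu–Jona-Lasinio model at leading order in $1/N_c$, with the full momentum dependence of the quark loops and a nonzero pion mass. They are gauge invariant, do not depend on how the $\pi a_1$ mixing is removed, and contain no free constant. The two surface constants previously left to experiment are fixed by chiral symmetry and charge conjugation. The $a_1$ amplitude is shown to have an exact Adler zero in the chiral limit.

## I. Introduction

In the Nambu–Jona-Lasinio (NJL) model with spin-1 mesons, the axial-vector field $a'_\mu$ mixes with the pseudoscalar field $p$. The mixing is usually removed by the shift

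$$a'_\mu=a_\mu+\kappa m\,\partial_\mu p, \tag{1}$$

where $m$ is the constituent quark mass. Osipov and Khalifa [1] (see also [2]) proposed to make the derivative gauge covariant, which generates a $\bar qq\gamma\pi$ vertex. They calculated the contact parts of the $f_1\to\gamma\pi\pi$ and $a_1\to\gamma\pi\pi$ amplitudes at lowest order in the derivative expansion, revising the earlier result [3]. They concluded that the two shifts give different physics, and that each amplitude contains a surface constant which the theory cannot determine. Such constants were later adjusted to the $\gamma\to3\pi$ theorem [4], and they enter recent work on $\eta^{(\prime)}\to\pi\pi\gamma$ [5].

An older line of work treats surface terms at the level of the action. Bijnens and Prades [6] showed that a unique local counterterm makes the model reproduce the QCD anomaly, and Ruiz Arriola and Salcedo [7] wrote it explicitly. Low-order anomalous couplings of spin-1 mesons were studied in [7,8], and several two- and three-point functions were calculated at all momenta in [9]. We take the counterterm from these papers. To our knowledge, the two decay amplitudes have not been obtained with it, and their quark boxes have not been evaluated beyond the leading term.

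The purpose of this paper is to derive both amplitudes completely. The results are Eqs. (38) and (41). They include all exchange graphs and all orders in the momenta, the pion mass and the mixing parameter. The calculation rests on two simplifications. A partial chiral rotation removes all derivative couplings of the pion to quarks, and the photon enters the box only through its spin coupling.

The paper is organized as follows. Section II fixes the effective action and shows that the choice of diagonalization is immaterial. In Sec. III we calculate (a) the $a_1\pi\gamma$ and $a_1\pi\rho$ vertices, (b) the $\rho\pi\pi$ vertex, (c) the anomalous loops, (d) the $f_1$ amplitude and (e) the $a_1$ amplitude. Section IV contains the conclusions.

## II. Effective Lagrangian

We use the two-flavor model of [1], with the spin-0 fields in polar form:

$$S=W+\int d^4x\;\mathrm{tr}\Big[\mu\,(v^2+a'^2)-\frac{M^2-2\hat mM\cos2\phi+\hat m^2}{4G_S}\Big], \tag{2}$$

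$$W=-i\,\mathrm{Tr}\ln\big[\gamma^\mu(i\partial_\mu+E_\mu+v_\mu+\gamma_5a'_\mu)-Me^{-2i\gamma_5\phi}\big]. \tag{3}$$

Here $\mu=1/(4G_V)$, $\langle M\rangle=m$, $\phi=\vec\phi\,\vec\tau$ and $p=M\sin2\phi$. The photon field is $E=eQA$, and its isoscalar part is $b=eA/6$. The isoscalar parts of $v$ and $a'$ are called $\omega$ and $f$.

We write $n=N_c/16\pi^2$ and $[abcd]=e^{\mu\nu\alpha\beta}a_\mu b_\nu c_\alpha d_\beta$, with $\mathrm{tr}(\gamma_5\hat a\hat b\hat c\hat d)=4i[abcd]$. Terms containing the $e$-tensor are called anomalous and are written as differential forms, with $F_X=dX-iX^2$ and $F\equiv F_E$.

The normal part of $W$ is regularized in the chirally invariant way of [1], with the cutoff kept in the two divergent integrals $I_1$ and $I_2$. Unlike [1], we retain the whole convergent remainder.

*The diagonalization.* At leading order in $1/N_c$, an amplitude is the value of $S$ on the solution of the field equations, expanded in the external waves. The covariant shift differs from (1) by $a\to a+X$, where $X=-i\kappa m[E,p]$. To first order in the photon field, this changes $S$ by $\int X\,\delta S/\delta a$, which vanishes on the solution.

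In terms of diagrams, let $S=S_2+S_3+\dots$ be the expansion in the fields. The term $X\,\delta S_3/\delta a$ gives the new triangles of [1]. The term $X\,\delta S_2/\delta a$ is a cubic vertex containing the inverse propagator, and its exchange graph equals $-X\,\delta S_3/\delta a$. The two cancel whenever the same $S_3$ is used in both. This is the equivalence theorem [10], which does not require a covariant substitution. The difference found in [1] arises because the surface terms were chosen separately in the two calculations.

*The surface terms.* Two definitions of $W$ differ by a local polynomial of dimension at most four with a single flavor trace. Terms with several traces would be new interactions, absent from the model. We require:

1. vector gauge invariance, for an arbitrary matrix $E$, since the loop does not distinguish flavors;
2. invariance under $P$ and $C$;
3. for $E\propto1$, invariance of $W$ under global $SU(2)_L\times SU(2)_R$.

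These conditions fix the anomalous part. The following argument is a version of the uniqueness result of [6] that uses only these nonanomalous symmetries.

The difference of two admissible definitions is a four-form without spin-0 fields, and it is odd in $a'$ by parity. Its variation with respect to $a'$ is gauge covariant, so it can be built from $F$, $v$, $a'$ and the covariant derivative $D$. Integration by parts and $C$ invariance ($E\to-E^T$, $v\to-v^T$, $a'\to a'^T$) reduce it to

$$\mathrm{tr}\big[(c_1F+c_2Dv)(va'-a'v)+ic_3v^3a'+ic_4va'^3\big]. \tag{4}$$

Put $E=b$, $v=\omega+\vec v$ and $a'=f+\vec a$. Axial transformations rotate $\vec v+\vec a$ and $\vec v-\vec a$ oppositely. The terms $2c_1\,db\,\mathrm{tr}(\vec v\vec a)$ and $-2c_2\,f\,\mathrm{tr}(\vec v\,d\vec v)$ are not invariant, so $c_1=c_2=0$. What remains is

$$-if\,\mathrm{tr}(c_3\vec v^{\,3}+c_4\vec v\vec a^{\,2})+i\omega\,\mathrm{tr}(c_3\vec v^{\,2}\vec a+c_4\vec a^{\,3}).$$

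The only cubic invariants are $\mathrm{tr}(\vec v\pm\vec a)^3$. Hence $c_4=3c_3$ and $c_3=3c_4$, and both vanish.

To construct the admissible action, define for a polygonal path $X(t)$ of gauge fields

$$\mathcal T[\text{path}]=\int dt\;\mathrm{tr}(\dot X F_X^2). \tag{5}$$

Let $W_B$ be the determinant that depends only on the sum $E+v$ and conserves the vector currents. Put $X_\pm=E+v\pm a'$. Bardeen's anomaly is the statement that $W_B+2n\int_5\mathcal T[X_-\to X_+]$ is invariant under local chiral transformations [11]. The integral is over a five-manifold bounded by space-time. We set

$$W=W_B+2n\int_5\mathcal T[E\to X_-\to X_+\to E]. \tag{6}$$

For a closed path, $\mathcal T$ is the exterior derivative of a single-trace polynomial [12], so the added term is local. The form $\mathcal T$ of each segment is unchanged by a common gauge transformation of its ends. Therefore (6) satisfies all three conditions.

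Now rotate the pion out of the mass term:

$$\begin{aligned}\Gamma+\gamma_5u&=e^{-i\gamma_5\phi}(i\partial+E)e^{i\gamma_5\phi},\\ \mathcal V+\gamma_5\mathcal A&=e^{-i\gamma_5\phi}(i\partial+E+v+\gamma_5a')e^{i\gamma_5\phi}.\end{aligned} \tag{7}$$

With $\tilde v=\mathcal V-\Gamma$ and $\tilde a=\mathcal A-u$, the spin-1 mass term is $\mu\,\mathrm{tr}(\tilde v^2+\tilde a^2)$. The two invariance properties just stated give $W=W_B[\mathcal V,\mathcal A,M]+S_{\rm loc}$, where

$$S_{\rm loc}=2n\int_5\mathcal T[\Gamma-u\to\mathcal V-\mathcal A\to\mathcal V+\mathcal A\to\Gamma+u]. \tag{8}$$

We need the terms linear in the isoscalar part $x$ of the path. From here on, the traces in $S_{\rm loc}$ contain only isovector fields. Since $\partial_t\,\mathrm{tr}F_X^2=2d\,\mathrm{tr}(\dot XF_X)$, the integrand of (5) is

$$\partial_t(x\,\mathrm{tr}F_X^2)+2d\,[x\,\mathrm{tr}(\dot XF_X)].$$

The first term drops out, because both ends of the path are gauge transforms of $E$. Thus

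$$S_{\rm loc}=4n\int\!\!\int dt\;x\,\mathrm{tr}(\dot XF_X). \tag{9}$$

For $x=b$, a segment gives $2\int dt\,\mathrm{tr}(\dot XF_X)=\omega_3(X_1)-\omega_3(X_0)+d\,\mathrm{tr}(X_0X_1)$, where $\omega_3$ is the Chern–Simons form. Close the path and sum over its four sides. Apart from the Wess–Zumino term, which contains only pions and photons, the result is

$$\mathcal L_b=4n\,db\;\mathrm{tr}[\tilde v(\mathcal A+u)]. \tag{10}$$

For the field $f$, the variable $x$ runs through $0\to-f\to f\to0$. On each segment we use

$$F_{X_0+t\eta}=(1-t)F_{X_0}+tF_{X_0+\eta}+it(1-t)\eta^2.$$

Define $F_{\mathcal V\pm\mathcal A}=G_V^{(2)}\pm G_A^{(2)}$ and $F_{\Gamma\pm u}=F_+\pm F_-$. The middle segment gives $\frac23\mathrm{tr}(\mathcal A\,G_A^{(2)})$, and the total is

$$\mathcal L_f=4nf\,\mathrm{tr}\Big[\tfrac23u\,G_A^{(2)}-\tfrac13\tilde aF_--\tfrac13\tilde v\,(F_++2G_V^{(2)})-\tfrac i6\tilde v(\tilde v^2+3\tilde a^2)\Big]. \tag{11}$$

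At $\phi=0$ this corresponds to (4) with $(c_1,c_2,c_3,c_4)=2n\,(1,\frac23,-1,-\frac13)$. These coefficients agree with Eq. (5.7) of [7], up to the sign convention for the $e$-tensor.

*The variables used below.* We are free to choose the diagonalization, and we take

$$\mathcal V+\gamma_5\mathcal A=e^{-ig\gamma_5\phi}(i\partial+E+w+\gamma_5z)e^{ig\gamma_5\phi}, \tag{12}$$

with a constant $g$. The fields $w$ and $z$ describe the vector and axial-vector mesons. Up to cubic terms,

$$\begin{gathered}u=-\mathcal D\phi=-\partial\phi+i[E,\phi],\qquad \Gamma_2\equiv\tfrac i2[\phi,\partial\phi],\\ \tilde v=w+ig[z,\phi]-(1-g^2)\Gamma_2,\qquad \tilde a=z+(1-g)\mathcal D\phi+ig[w,\phi].\end{gathered} \tag{13}$$

Undoing the rotation (12) inside $W_B$ gives quarks with the mass term $Me^{-2ig\gamma_5\phi}$. The pion vertex is then $2mg\,i\gamma_5\phi$, with no derivative coupling.

This rotation leaves the normal part of $W_B$ unchanged and changes the anomalous part by an $m$-independent functional. Moreover, the anomalous part of $W_B[\mathcal V,\mathcal A,m]$ vanishes as $m\to\infty$, because (4) has no term without $v$. We therefore have the following rule:

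> The anomalous action is $S_{\rm loc}$ plus the quark loops in the variables (12), each with its limit at $m\to\infty$ subtracted.

Surface terms do not depend on $m$, so they cancel in the subtracted loops.

The two-point loops involve the standard functions (cf. [9])

$$\{I,\,I_V\}(q^2)=I_2-n\int_0^1dx\,\{1,\,6x(1-x)\}\ln\Big[1-x(1-x)\frac{q^2}{m^2}\Big]. \tag{14}$$

In terms of transverse and longitudinal components, the quadratic Lagrangian is

$$\begin{aligned}\mathcal L_2=\mathrm{tr}\big\{&K_Vw_T^2+\mu w_L^2+K_Az_T^2+4m^2I\,(z_L-g\partial\phi)^2\\&+\mu\,[z_L+(1-g)\partial\phi]^2-\hat mm\,\phi^2/G_S\big\},\end{aligned} \tag{15}$$

where $K_V=\mu-\frac23q^2I_V$ and $K_A=K_V+4m^2I$. The mixing vanishes on the pion mass shell if

$$\mu(1-g)=4m^2g\,I(m_\pi^2). \tag{16}$$

The normalized fields are given by $\phi=\vec\pi\vec\tau/2f_\pi$ and $z=g_a(f_1+\vec a_1\vec\tau)$, where

$$f_\pi^2=\mu(1-g)+4m^2g^2m_\pi^2I'(m_\pi^2),\qquad K_A(m_a^2)=0,\qquad g_a^{-2}=-4K_A'(m_a^2).$$

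In the approximation of [1], $g=1-2\kappa m^2$ and $g_a=g_\rho/2$.

The model does not confine, and for realistic parameters $m_a>2m$. Our formulas must then be continued analytically to the complex zero of $K_A$. We also give their limits in the derivative expansion, where the quark threshold is absent.

## III. Vertices and amplitudes

All momenta are incoming. The axial meson has momentum $l$ and polarization $a$, with $la=0$. The photon has momentum $k$ and polarization $\epsilon$, with $k^2=k\epsilon=0$. The pions are $\phi=T_1e^{-ip_1x}+T_2e^{-ip_2x}$. We put

$$s=(p_1+p_2)^2,\quad t_i=(k+p_i)^2,\quad \Theta(c,d)=[k\,\epsilon\,c\,d],\quad \mathcal S=\Theta(a,p_2-p_1).$$

By $G$ parity, the $f_1$ decay involves the isovector photon and the $a_1$ decay involves $b$. The normal action is even in the isoscalar spin-1 fields, and the anomalous action is odd in them. The one isoscalar leg is therefore attached to the anomalous vertex. The amplitude is the anomalous action evaluated on the solution of the normal equations, which is needed to second order.

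A real photon does not excite $w$ at first order. The isoscalar scalar vertices, $M-m$ and $2mg^2\phi^2$, drop out by isospin and $C$.

An ordered loop with vertices $X_i$ and momenta $k_i$ is

$$\langle X_1,\dots,X_N\rangle=i(-1)^NN_c\int\frac{d^4r}{(2\pi)^4}\,\mathrm{tr}[X_1S(r_1)\cdots X_NS(r_N)], \tag{17}$$

where $S(r)=(\hat r-m)^{-1}$ and $r_{i-1}=r_i+k_i$. The action is the sum over cyclic orders, each multiplied by its flavor trace. Reversing the order gives a factor $-1$ for every vector vertex.

For a triangle we set $r_i=\ell+\xi_i$, with

$$\begin{gathered}\xi_1=(1-y_1)k_2+y_3k_3,\quad \xi_2=\xi_1-k_2,\quad \xi_3=\xi_2-k_3,\\ \Delta=m^2-y_3y_1k_1^2-y_1y_2k_2^2-y_2y_3k_3^2.\end{gathered} \tag{18}$$

The measure $dy$ is on the simplex $y_1+y_2+y_3=1$, of volume $\frac12$. A numerator $N$ at most linear in $\ell$ gives $-n\int dy\,N(\xi)/\Delta$. A numerator $D_i=r_i^2-m^2$ gives the function $I$ of the momentum at the opposite vertex. We define

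$$\{\Phi,\Psi\}(k_1^2,k_2^2,k_3^2)=m^2\int dy\,\frac{\{1,\;1-2y_2\}}{\Delta}. \tag{19}$$

At zero momenta, $\Phi=\frac12$ and $\Psi=\frac16$.

### A. The $a_1\pi\gamma$ and $a_1\pi\rho$ vertices

Consider $\langle\hat v,\hat a\gamma_5,i\gamma_5\rangle$ with momenta $q,l,p$ and, for the moment, arbitrary polarizations. The Dirac trace is

$$4im\{-(va)D_3-(va)(qp)+(vp)(aq)-(ap)\,v\!\cdot\!(r_1+r_3)\}. \tag{20}$$

The loop equals $-4imY$, where

$$Y=(va)I(l^2)-n\!\int\!\frac{dy}{\Delta}\Big\{(va)(qp)-(vp)(aq)-(ap)\big[2y_2(vp)+(1-2y_1)(vq)\big]\Big\}. \tag{21}$$

Its contribution to the action is $-8im^2gY\,\mathrm{tr}(T_v[T_a,T_1])$, where $T_v$ and $T_a$ are the flavor matrices of the spin-1 legs.

For a photon, the mass term $\mu\,\mathrm{tr}\,\tilde a^2$ and (16) replace $Y$ by $Y-(\epsilon a)I(m_\pi^2)$. The identity $q\cdot(r_1+r_3)=D_3-D_1$ gives

$$I(l^2)-I(m_\pi^2)=2n(kp)\int dy\,\frac{y_2}{\Delta}.$$

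For a transverse axial leg, the replaced $Y$ is then $-(n/m^2)\Psi(0,l^2,m_\pi^2)\,(a\alpha)$, with $\alpha=\epsilon(kp)-k(\epsilon p)$. This is the $a_1\pi\gamma$ vertex, which vanishes in the approximation of [1]. The axial field produced by the photon and pion 1 is

$$z_T=\frac{4ineg\,\Psi(0,t_1,m_\pi^2)}{K_A(t_1)}\,\alpha_1\,[Q,T_1],\qquad \alpha_1=\epsilon(kp_1)-k(\epsilon p_1). \tag{22}$$

For the field $w$, the two terms $\pm2i\mu g\,\mathrm{tr}(w[z,\phi])$ coming from $\tilde v^2$ and $\tilde a^2$ cancel, and only the loop remains. The vector field produced by the $a_1$ and pion 1 is

$$w=\frac{4ig}{K_V(t_2)}\,\mathcal Y_1\,[T_a,T_1], \tag{23}$$

$$\begin{aligned}\mathcal Y_1={}&\Big[m^2I(l^2)+\frac n2(t_2-l^2+m_\pi^2)\,\Phi(t_2,l^2,m_\pi^2)\Big]a\\&-n\,\Psi(t_2,l^2,m_\pi^2)\,(ap_1)\,p_1.\end{aligned} \tag{24}$$

We have omitted terms along $l+p_1$, which do not contribute below.

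### B. The $\rho\pi\pi$ vertex

The trace in $\langle\hat v,i\gamma_5,i\gamma_5\rangle$ is

$$2v\cdot[D_2(r_1+r_3)+D_3p_1-D_1p_2+s\,r_2-m_\pi^2(r_1+r_3)].$$

The first term integrates to zero. Using the symmetry $y_1\leftrightarrow y_3$, we find that the loop is $2v\cdot(p_1-p_2)J(s)$, with

$$J(s)=I(m_\pi^2)+n\int dy\,\frac{y_1s+y_2m_\pi^2}{m^2-y_1y_3s-y_2(1-y_2)m_\pi^2}. \tag{25}$$

For two pions, $\Gamma_2=\frac12(p_2-p_1)[T_1,T_2]$. The loop contributes $-16m^2g^2J\,\mathrm{tr}(w\Gamma_2)$ to the action, and the mass terms contribute $-2\mu(1-g)^2\,\mathrm{tr}(w\Gamma_2)$. Hence

$$w=R(s)\,\Gamma_2,\qquad R(s)=\frac{8m^2g^2J(s)+\mu(1-g)^2}{K_V(s)}. \tag{26}$$

The pion form factor is $F_\pi(s)=\mu[R(s)+(1-g)^2]/2f_\pi^2$. Since $J(0)=I(m_\pi^2)+m_\pi^2I'(m_\pi^2)$, we obtain $F_\pi(0)=1$, as required.

### C. The anomalous loops

Two of the triangles are elementary. Their traces are $-4m[k_2v_2k_3v_3]$ and $-4m([k_2v_2k_3v_3]-2[r_1v_2v_3r_3])$, and $\xi_3\wedge\xi_1=y_2\,k_2\wedge k_3$. Thus

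$$\begin{aligned}\langle i\gamma_5,\hat v_2,\hat v_3\rangle&=\frac{4n}m\,\Phi\,[k_2v_2k_3v_3],\\ \langle i\gamma_5,\hat v_2\gamma_5,\hat v_3\gamma_5\rangle&=\frac{4n}m\,\Psi\,[k_2v_2k_3v_3].\end{aligned} \tag{27}$$

At $g=1$ and $m\to\infty$, the first gives $-4n\,\mathrm{tr}(\phi F^2)$. This agrees with (9) and fixes the sign in (6).

For the other loops we combine the two propagators next to the photon, as for a particle in a plane wave:

$$S(r+k)\,\hat\epsilon\,S(r)=\int_0^1\!dx\left\{-\epsilon\!\cdot\!\partial_rS+\frac{(1-x)\hat k\hat\epsilon(\hat r+m)+x(\hat r+m)\hat k\hat\epsilon}{(r^2-m^2)^2}\right\}_{r\to r+xk}. \tag{28}$$

The first term is the derivative of the loop without the photon with respect to the momentum of one line. For the box, that loop has the numerator $[a\,r_1r_2r_3]$. It converges, and it vanishes identically because the $\xi_i$ are linearly dependent. For the axial–vector–vector triangle, the numerator is $[a\,r\,v\,r']$, and the same argument applies after the subtraction. Only the second term of (28) survives, and it is manifestly gauge invariant.

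The required traces follow from

$$\begin{gathered}\mathrm{tr}\{\gamma_5\hat k\hat\epsilon\,[(1-x)\,\hat r\hat c\hat d\hat h-x\,\hat c\hat d\hat h\hat r]\}=4i\,U(r;c,d,h),\\ U=(cd)\Theta(r,h)-(ch)\Theta(r,d)+(dh)\Theta(r,c)+(1-2x)H(r;c,d,h),\\ H=(rc)\Theta(d,h)-(rd)\Theta(c,h)+(rh)\Theta(c,d).\end{gathered} \tag{29}$$

The Schouten identity gives $H(k;c,d,h)=0$.

*The triangle.* The trace in $\langle\hat a\gamma_5,\hat\epsilon,\hat v\rangle$ is $4i[U(r;v,r',a)+m^2\Theta(v,a)]$. Put $q_x=q+xk$, $r=\ell+(1-y)q_x$ and $r'=\ell-yq_x$. After averaging over the directions of $\ell$, the bracket becomes

$$\big[m^2-\tfrac12(1-2x)\ell^2\big]\Theta(v,a)-y(1-y)\,U(q_x;v,q_x,a).$$

The $\ell^2$ term produces $(1-2x)\ln\Delta_x$, where $\Delta_x=m^2-y(1-y)[(1-x)q^2+xl^2]$. We integrate it by parts in $x$, subtract the limit $m\to\infty$, and use $H(k;v,q,a)=0$. The subtracted loop is

$$8in\int_0^1\!dx\,dy\,\frac{y^2(1-y)}{\Delta_x}\big[(1-x)q^2\,\Theta(a,v_T)+x(la)\,\Theta(v,q)\big], \tag{30}$$

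with $v_T=v-q(qv)/q^2$. This is Rosenberg's amplitude [13] for one real photon. For $la=0$ it equals $4in\,\Omega(q^2)\,\Theta(a,v_T)$, where

$$\Omega(q^2)=q^2\int_0^1dx\,dy\,\frac{(1-x)\,y(1-y)}{\Delta_x}. \tag{31}$$

*The boxes.* Let $P_i=i\gamma_5$ be the vertex of pion $i$, and define

$$\mathcal B_1=\frac{2m^2}{in}\langle\hat a\gamma_5,\hat\epsilon,P_1,P_2\rangle,\qquad \mathcal B_2=\frac{2m^2}{in}\langle\hat a\gamma_5,P_1,\hat\epsilon,P_2\rangle. \tag{32}$$

The third position of the photon gives $\mathcal B_3(p_1,p_2)=-\mathcal B_1(p_2,p_1)$.

By (28), $\mathcal B_j$ is a triangle whose $j$th denominator is squared. In (18) we take

$$(k_2,k_3)=(p_1+xk,\;p_2)\ \ (j=1),\qquad (k_2,k_3)=(p_1+(1-x)k,\;p_2+xk)\ \ (j=2),$$

and $k_1=-k_2-k_3$. The traces, divided by $4i$, are

$$\begin{aligned}N_1&=U(r_1;r_2,r_3,a)+m^2\Theta(p_2-r_1,a),\\ N_2&=-U(r_2;r_3,a,r_1)+m^2\Theta(r_2-r_1-r_3,a).\end{aligned}$$

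They are cubic in $\ell$, so the integrals converge and

$$\mathcal B_j=-8m^2\int_0^1dx\int dy\;y_j\left[\frac{N_j^0}{\Delta^2}+\frac{N_j'}{\Delta}\right], \tag{33}$$

where $N_j^0=N_j|_{\ell=0}$ and $N_j'=-\frac14\partial_\ell^2N_j|_{\ell=0}$. We use $\sum y_i\xi_i=0$ and $\xi_2\wedge\xi_3=y_1\,k_2\wedge k_3$, with its cyclic permutations. This gives

$$\begin{aligned}N_1^0={}&(\xi_2\xi_3-m^2)\Theta(\xi_1,a)+m^2\Theta(p_2,a)-y_1(\xi_1a)\Theta(p_1,p_2)\\&+(1-2x)\,y_1H(\xi_1;k_2,k_3,a),\\ N_2^0={}&(\xi_1\xi_3-m^2)\Theta(\xi_2,a)+m^2\Theta(p_2-p_1,a)\\&+[y_3(\xi_3a)-y_1(\xi_1a)]\Theta(p_1,p_2)+(1-2x)\,y_2H(\xi_2;k_2,k_3,a),\\ N_1'={}&(3y_1-2)\Theta(p_1,a)+(2-2x-3y_3)\Theta(p_2,a),\\ N_2'={}&(3y_1-2+2x)\Theta(p_1,a)+(2x-3y_3)\Theta(p_2,a).\end{aligned} \tag{34}$$

Each $\mathcal B_j$ tends to $\frac43\mathcal S$ as $m\to\infty$. Including the next order,

$$\begin{aligned}\mathcal B_1+\mathcal B_2+\mathcal B_3&=4\,\mathcal S\Big[1+\frac{l^2+4m_\pi^2}{12m^2}+\dots\Big],\\ \mathcal B_1-\mathcal B_2+\mathcal B_3&=\frac43\,\mathcal S\Big[1+\frac{l^2+4s+4m_\pi^2}{20m^2}+\dots\Big].\end{aligned} \tag{35}$$

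Two exact identities test (34). For $a=l$, the axial Ward identity requires

$$\mathcal B_j=-16m^4\,\Theta(p_1,p_2)\int dx\,dy\;\frac{y_j}{\Delta^2}.$$

For $p_1=0$, the relation $2mS\gamma_5S=-\{\gamma_5,S\}$ reduces the boxes to the triangles (27):

$$\mathcal B_1+\mathcal B_3=4(\Phi+\Psi)\,\mathcal S,\qquad \mathcal B_2=4(\Phi-\Psi)\,\mathcal S, \tag{36}$$

where $\Phi$ and $\Psi$ are taken at $(p_2^2,l^2,0)$. The first two orders of the expansion of (33) satisfy both identities.

### D. The anomalous $f_1\to\gamma\pi\pi$ decay

To the order needed, $F_-=i[F,\phi]$, $G_A^{(2)}=gF_-+dz$, $\tilde a=(g-1)u$ and $\mathrm{tr}(uF_-)=-2\,\mathrm{tr}(F\Gamma_2)$. With (13) and (26), Eq. (11) becomes

$$\mathcal L_f=4nf\,\mathrm{tr}\Big\{-\big[\tfrac23(1+g)+R-1+g^2\big]F\Gamma_2+\tfrac23u\,dz\Big\}. \tag{37}$$

In units of $2ine\,\mathrm{tr}(Q[T_1,T_2])$, the contributions are:

- $[\frac23(1+g)+R-1+g^2]\,\mathcal S$ from the first term of (37);
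- $g^2(\mathcal B_1-\mathcal B_2+\mathcal B_3-\frac43\mathcal S)$ from the subtracted boxes;
- $2\Omega R\,\mathcal S$ from the subtracted triangle with $\rho^0$ exchange.

It remains to add $a_1^\pm$ exchange. The last term of (37) and the subtracted triangle (27) give the vertex

$$\tfrac{8n}3\big[1+6g(\Psi-\tfrac16)\big]\,[a\,l\,p_2\,z],$$

into which we insert (22). A longitudinal $z$ or an exchanged pion gives zero, since only two independent momenta are available.

For the decay we take $T_{1,2}=\tau^\pm/\sqrt2f_\pi$, $k=-p_\gamma$, $p_1=-p_-$ and $p_2=-p_+$. The complete amplitude is

$$\boxed{\begin{aligned}T_{f_1}=\frac{ieg_an}{f_\pi^2}\Big\{&g^2(\mathcal B_1-\mathcal B_2+\mathcal B_3)+X_f(1,2)-X_f(2,1)\\&+\Big[R(s)\big(1+2\Omega(s)\big)-\tfrac13(1-g)^2\Big]\mathcal S\Big\},\end{aligned}} \tag{38}$$

$$X_f(1,2)=\frac{16ng}{3}\,\frac{\Psi(0,t_1,m_\pi^2)}{K_A(t_1)}\big[1-g+6g\Psi(m_\pi^2,l^2,t_1)\big]\,[a\,l\,p_2\,\alpha_1]. \tag{39}$$

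The approximation of [1] keeps only $I_2$ in the normal loops and sends $m\to\infty$ in the anomalous ones. Then $X_f=\Omega=0$ and $R=(1-g^2)m_\rho^2/(m_\rho^2-s)$. For $N_c=3$,

$$T_{f_1}=\frac{ieg_\rho}{8\pi^2f_\pi^2}\,(1-\kappa m^2)\Big[1+\frac{3\kappa m^2\,s}{m_\rho^2-s}\Big]\mathcal S. \tag{40}$$

Here $\mathcal S=[p_\gamma\,(p_+-p_-)\,\epsilon\,a]$ is the structure used in [1]. The contact coefficient found there is $(1-2\kappa m^2)^2-6a_0\kappa^2m^4$, with a free constant that we denote by $a_0$. It is replaced by $1-\kappa m^2$.

The $\rho$ pole of (38) shows that the $f_1\rho\gamma$ vertex is proportional to $1+2\Omega$. At $m=0$ this factor is odd under $s\leftrightarrow l^2$, as the symmetry between vector and axial fields requires. The unit term is a local coupling of the type studied in [14]. It is absent from [15], where the width $311$ keV follows from $2\Omega\simeq m_\rho^2/6m^2=1.28$.

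With the same truncation and parameters, restoring the unit term gives

$$\Gamma(f_1\to\rho^0\gamma)\simeq311\,(2.28/1.28)^2\ \text{keV}\simeq0.99\ \text{MeV}.$$

This lies between the values $0.45\pm0.18$ MeV (CLAS) and $1.33\pm0.31$ MeV (PDG) quoted in [15]. The estimate is only indicative, because the expansion parameter is not small.

### E. The anomalous $a_1\to\gamma\pi\pi$ decay

We now use (10). In units of $2in(e/6)\,\mathrm{tr}(T_a[T_1,T_2])$, the contributions are:

- $(R-1+g^2)\,\mathcal S$ from the two-pion part of $\tilde v$, with $\mathcal A+u\to z$;
- $2g(1+g)\,\mathcal S$ from the term $ig[z,\phi]$ in $\tilde v$, with $\mathcal A+u\to(1+g)u$;
- $g^2(\mathcal B_1+\mathcal B_2+\mathcal B_3-4\mathcal S)$ from the subtracted boxes;
- $2\Omega R\,\mathcal S$ from the subtracted triangle with $\rho^0$ exchange.

For $\rho^\pm$ exchange, (10) and the subtracted triangle (27) give the vertex

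$$4n\big[1+g+4g(\Phi-\tfrac12)\big]\,\Theta(w,p_2),$$

into which we insert (23). The sum is

$$\boxed{\begin{aligned}T_{a_1}=\frac{ieg_an}{3f_\pi^2}\Big\{&g^2(\mathcal B_1+\mathcal B_2+\mathcal B_3)+X_a(1,2)-X_a(2,1)\\&+\Big[R(s)\big(1+2\Omega(s)\big)-(1-g)^2\Big]\mathcal S\Big\},\end{aligned}} \tag{41}$$

$$X_a(1,2)=8g\,\frac{1-g+4g\,\Phi(0,t_2,m_\pi^2)}{K_V(t_2)}\;\Theta(\mathcal Y_1,p_2). \tag{42}$$

The amplitude is odd under $p_+\leftrightarrow p_-$, as charge conjugation requires. The free constant in the $a_1$ amplitude of [1] multiplies $[p_\gamma\,(p_++p_-)\,\epsilon\,a]$, which is even. That constant must therefore be zero.

The isoscalar current commutes with the axial charges. In the chiral limit, (41) must therefore vanish when one pion is soft [16]. This tests the normal loops, the anomalous loops and the counterterm together.

Put $m_\pi=0$ and $p_1=0$. Then

$$s=0,\quad t_2=l^2=m_a^2,\quad R=1-g^2,\quad \Omega=0,\quad X_a(2,1)=0.$$

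The mass-shell condition $K_A(m_a^2)=0$ gives $\mathcal Y_1=-\frac14K_V(m_a^2)\,a$. Using (36), with $\Phi=\Phi(0,m_a^2,0)$, the braces in (41) become

$$\big\{8g^2\Phi-2g(1-g+4g\Phi)+(1-g^2)-(1-g)^2\big\}\,\mathcal S=0.$$

The Adler zero thus holds for every $g$ and to all orders in $m_a^2/m^2$.

In the approximation of [1], Eq. (41) reduces to

$$\begin{aligned}T_{a_1}=\frac{ieg_\rho(1+g)}{32\pi^2f_\pi^2}\Big\{&\frac{(1-g)\,s}{m_\rho^2-s}\,\mathcal S+2g\,\frac{m_a^2-t_2}{m_\rho^2-t_2}\,\Theta(a,p_2)\\&-2g\,\frac{m_a^2-t_1}{m_\rho^2-t_1}\,\Theta(a,p_1)\Big\},\end{aligned} \tag{43}$$

with $g=m_\rho^2/m_a^2$. The zero is manifest in this form.

## IV. Conclusions

We have obtained the $f_1\to\gamma\pi^+\pi^-$ and $a_1\to\gamma\pi^+\pi^-$ amplitudes of the NJL model at leading order in $1/N_c$, without a derivative expansion. They are given by (38) and (41) in terms of convergent parameter integrals. They depend only on the parameters already present in the normal sector of the model.

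The covariant diagonalization of [1] keeps gauge invariance manifest, but it does not change the $S$ matrix. The constants left open there are removed once the surface terms are chosen for the action as a whole, in agreement with its symmetries. The departure from vector meson dominance that remains comes from the counterterm of [6,7], which is not a function of $E+v$.

The effect is sizable. It changes the contact term of the $f_1$ amplitude, roughly triples the earlier estimate of the $f_1\to\rho\gamma$ width, and yields the Adler zero of the $a_1$ amplitude.

We have not treated virtual photons, strange quarks or $1/N_c$ corrections. The last of these, including the $\rho$ width, will be needed for a comparison with measured spectra.
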